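\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{const}[theorem]{Construction}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}

\title[Values of the $m$-invariant]{An elementary approach to the values of the $m$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassady proved that $3$ and $5$ are the only positive integers that are not the $m$-invariant of a field. We give a short proof that uses only classical quadratic form theory and valuations, and that works in every characteristic other than $2$.
\end{abstract}

\maketitle

\section*{Introduction}
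Let $k$ be a field of characteristic $\ne 2$. The largest dimension of an anisotropic quadratic form over $k$ is the $u$-\textit{invariant} $u(k)$. The smallest dimension of a form over $k$ that is both anisotropic and universal is the $m$-\textit{invariant} $m(k)$, introduced by Gesqui\`ere and Van Geel \cite{gvg}. For each invariant one would like to know which integers occur.

The $u$-invariant takes every positive even value by work of Merkurjev \cite{merkurjev}, the value $9$ by Izhboldin \cite{izhboldin}, and the values $2^r+1$ with $r \geq 3$ by Vishik \cite{vishik}. Karpenko has recently obtained every positive integer not of the form $2^r-1$ or $2^r-3$ \cite{karpenko}. The $m$-invariant is never $3$ or $5$ \cite{gvg}. Hoffmann found a field with $m$-invariant $6$ \cite[Proposition~4.3]{hoff94}, and Cassady \cite{cassady} showed that $3$ and $5$ are the only exceptions. Chapman and McKinnie have since adapted Cassady's method to characteristic $2$ \cite{cm}. Our purpose is to give an elementary proof of Cassady's theorem. The proof also allows the characteristic to be prescribed.

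\begin{maintheorem}
Let $k_0$ be a prime field of characteristic $\ne 2$ and let $n$ be a positive integer other than $3$ and $5$. Then $m(F)=n$ for some field $F$ containing $k_0$.
\end{maintheorem}

The proof in \cite{cassady} has three cases. It uses index reduction for even $n$, Vishik's elementary discrete invariant for $n = 2^r+1$, and the Binary Motive Theorem for the other odd $n>1$. In each case the lower bound on $m(F)$ comes from the theorem of Karpenko and Merkurjev on the essential dimension of quadrics \cite{km}, which is proved with Chow groups.

We assume none of these results. Instead, we show that an anisotropic universal form of dimension $n \geq 2$ over one field gives an anisotropic universal form of dimension $n+2$ over another. Only the dimensions $2$ and $7$ then have to be constructed, and the first of these is immediate. The one case of the Karpenko--Merkurjev theorem that we need is proved here from Springer's theorem on odd degree extensions.

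Section \ref{background} lists the textbook facts on which the proof depends. Section \ref{preliminaries} contains two results on function fields of quadrics, and Section \ref{construction section} treats a tower of fields that makes given forms universal. The induction on $n$ is carried out in Section \ref{proof section}.

\section{Background and notation}
\label{background}
Fields have characteristic $\ne 2$, forms are non-degenerate quadratic forms, and unexplained notation is that of \cite{lam}. We write $i_W(q)$ for the Witt index of a form $q$ over $L$, $q_{an}$ for its anisotropic part, and $cq$ for $\langle c\rangle \otimes q$. The form $q$ is \textit{universal} if it represents each $a \in L^\times$ or, equivalently, if each $q \perp \langle -a\rangle$ is isotropic. When $\dim q \geq 3$, we write $L(q)$ for the function field of the projective quadric $q=0$. A field is called \textit{finitely generated} if it is so over its prime field.

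We use the following classical facts.
\begin{enumerate}[label=(F\arabic*), ref=F\arabic*]
\item\label{odd} Witt indices do not change under purely transcendental extensions or, by Springer's theorem, under finite extensions of odd degree \cite[IX.1.1, VII.2.7]{lam}.

\item\label{laurent} If $q_1$ and $q_2$ are anisotropic over $L$, then $q_1 \perp tq_2$ is anisotropic over $L((t))$, hence over $L(t)$. Each square class of $L((t))$ contains $a$ or $at$ for some $a \in L^\times$ \cite[\S VI.1]{lam}.

\item\label{generic} Let $\dim q \geq 3$. Then $L$ is algebraically closed in $L(q)$. If $q$ is isotropic over an extension $E/L$, then $E(q)/E$ is purely transcendental \cite[\S X.3, X.4.1]{lam}, and so (\ref{odd}) gives $i_W(p_{L(q)}) \leq i_W(p_E)$ for every form $p$ over $L$.

\item\label{quadratic} An anisotropic form over $L$ that is isotropic over $L(\sqrt d)$ has a subform $c\langle 1,-d\rangle$ with $c \in L^\times$ \cite[VII.3.1]{lam}.

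\item\label{pfister} An isotropic Pfister form is hyperbolic, and so is a $2$-fold Pfister form lying in $I^3(L)$ \cite[X.1.7, X.5.1]{lam}.

\item\label{subform} Let $q$ be anisotropic over $L$ and hyperbolic over $L(\tau)$, where $\dim \tau \geq 3$. If $q$ and $\tau$ represent a common element of $L^\times$, then $\tau$ is a subform of $q$ (Cassels--Pfister). If $\tau$ is a Pfister form, then $q \simeq \tau \otimes \gamma$ for some form $\gamma$ \cite[X.4.5, X.4.11]{lam}.

\item\label{ef} Let $g \in L[T] = L[T_1,\ldots,T_n]$ be irreducible and let $R/L(T)$ be a finite field extension. Then $[R:L(T)] = \sum_w e_wf_w$, where $w$ runs over the extensions to $R$ of the $g$-adic valuation, $e_w$ is the ramification index, and $f_w$ is the residue degree \cite[Chapter~I, \S4]{serre}. Separability is not required, since the integral closure of $L[T]$ in $R$ is a finite $L[T]$-module.
\end{enumerate}

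\section{Preliminary results}
\label{preliminaries}
Our first statement is the case of first Witt index $1$ of the Karpenko--Merkurjev theorem \cite{km}; for subforms it is due to Vishik \cite[Corollary~4.9]{motives}. To prove it we construct a family of secant lines of the quadric and show that an odd number of them pass through a general point. The parity is found by moving the point onto the quadric. This argument was suggested by the mod $2$ counting proofs of the Borsuk--Ulam theorem.

\begin{prop}
\label{small forms}
Let $\rho$ be a form over $L$ with $\dim \rho \geq 3$ and $i_W(\rho_{L(\rho)})=1$. If a form $p$ over $L$ with $\dim p<\dim\rho$ is isotropic over $L(\rho)$, then it is isotropic over $L$.
\end{prop}
\begin{proof}
Take $\rho$ and $p$ diagonal, let $\dim\rho=n+1$, and put $g=\rho(T_1,\ldots,T_n,1)$, an irreducible element of $L[T]$. Then $L(\rho)=L(x)$, where $x=(x_1,\ldots,x_n,1)$ and $x_i$ is the class of $T_i$ modulo $g$. We evaluate elements of $L[T]$ at a vector by using its first $n$ coordinates. By the hypothesis and (\ref{odd}),
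\begin{equation}
\label{no plane}
\rho \text{ has no totally isotropic plane over any odd degree extension of } L(\rho). \tag{$*$}
\end{equation}

\textit{Step 1. There are fields $L \subseteq K \subset M=K(\sqrt\delta)$, with $[M:K]=2$, such that $p_K$ is isotropic, $M$ is an odd degree extension of $L(x)$, and $L(x) \not\subseteq K$.}

An isotropic vector of $p$ over $L(x)$, scaled to have a coordinate equal to $1$, generates an extension $K_0/L$ of transcendence degree at most $\dim p-2<n-1$. So $L(x)/K_0$ has a non-empty transcendence basis $u_1,\ldots,u_r$, and $L(x)$ has finite even degree over $K_1=K_0(u_1^2,u_2,\ldots,u_r)$. Let $N$ be a normal closure of $L(x)/K_1$, and put $G=\Aut(N/K_1)$ and $H=\Aut(N/L(x))$. Inseparable degrees are odd, so $[G:H]$ is even. A Sylow $2$-subgroup $S$ of $H$ therefore has index $2$ in some subgroup $S'$ of $G$, and $S' \not\subseteq H$. The fixed fields $M=N^S$ and $K=N^{S'}$ have the stated properties.

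\smallskip
\textit{Step 2. The line through $x$ and its conjugate.}

Write $x=a+\sqrt\delta\, b$ with $a,b \in K^{n+1}$, and put $x_\pm=a\pm\sqrt\delta\, b$. The last coordinates of $a$ and $b$ are $1$ and $0$, and $b \ne 0$, so $a$ and $b$ are linearly independent. Let $s$ be an indeterminate and let $v=a+sb$. The polynomial $\rho(v) \in K[s]$ vanishes at $s=\pm\sqrt\delta$, so
\begin{equation}
\label{line}
g(v)=\rho(v)=\rho(b)(s^2-\delta).
\end{equation}
Here $\rho(b)\ne0$, as otherwise $a$ and $b$ would span a totally isotropic plane over $M$.

The kernel of the map $L[T]\to K[s]$, $P\mapsto P(v)$, is a prime ideal. Setting $s=\sqrt\delta$ shows that it lies in the height one prime $(g)$, and it does not contain $g$. Hence it is zero, and $L(v) \cong L(T)$. The field $K(s)$ is finitely generated of transcendence degree $n$ over $L$, so it is finite over $L(v)$. Since $p$ is isotropic over $K(s)$, the proposition follows from (\ref{odd}) and the next step.

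\smallskip
\textit{Step 3. The degree $[K(s):L(v)]$ is odd.}

We apply (\ref{ef}) to the $g(v)$-adic valuation of $L(v)$. Denote residues by a bar. An element of $L[T]$ vanishes at $\bar v$ exactly when it is divisible by $g$, and the residue field is $L(\bar v) \cong L(\rho)$. One extension to $K(s)$ is the $(s^2-\delta)$-adic valuation $w_1$, under which $v$ reduces to $x$. It has ramification index $1$ by \eqref{line} and odd residue degree $[M:L(x)]$. So it is enough to show that every extension $w$ with $f_w$ odd equals $w_1$.

Choose $c \in K^\times$ such that $b'=b/c$ is $w$-integral with non-zero reduction. The last coordinates show that $\bar v$ and $\bar b'$ are linearly independent. As $f_w$ is odd, \eqref{no plane} implies that the polynomial $h(\lambda)=\rho(v+\lambda b')$ has non-zero reduction. Extend $w$ to $M(s)$. Over this field
\[
h(\lambda)=g(v)\Bigl(1-\frac{\lambda}{\lambda_+}\Bigr)\Bigl(1-\frac{\lambda}{\lambda_-}\Bigr), \qquad \text{where } \lambda_\pm=c(\pm\sqrt\delta-s).
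\]
Since $w(g(v))>0$ and $\bar h \neq 0$, we have $w(\lambda_\varepsilon)>0$ for some sign $\varepsilon$. Thus $x_\varepsilon=v+\lambda_\varepsilon b'$ is integral and reduces to $\bar v$.

If $P\in L[T]$ and $P(x_\varepsilon)\ne0$, then $g \nmid P$, so $P(\bar v)\ne0$ and $P(x_\varepsilon)$ is a unit. Hence $w$ is trivial on $L(x_\varepsilon)$, therefore on its algebraic extension $M$, and in particular on $K$. Now \eqref{line} gives $w(s^2-\delta)>0$, so $w=w_1$ on $K(s)$.
\end{proof}

The second result is needed only for dimension $7$. It can be read off from the splitting patterns of $8$-dimensional forms determined by Hoffmann \cite{hoff98}, but a direct proof is short.

\begin{lemma}
\label{eight}
Let $\varphi$ be a $6$-dimensional form of determinant $-1$ over $L$ and let $d\in L^\times$. If $\rho=\varphi\perp\langle1,-d\rangle$ is anisotropic, then $i_W(\rho_{L(\rho)})=1$.
\end{lemma}
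\begin{proof}
Suppose not. By (\ref{generic}), $\rho$ then has Witt index at least $2$ over every extension over which it is isotropic. Put $\beta=\langle1,-d\rangle$. Over $L(\sqrt d)$ the form $\beta$ is hyperbolic, so $\varphi$ must become isotropic there. By (\ref{quadratic}), $\varphi\simeq c\beta\perp\tau$ with $c \in L^\times$, $\dim\tau=4$, and $\det\tau=d$. Consider the $12$-dimensional form
\[
\omega=\langle1,c\rangle\otimes(\beta\perp\tau)\simeq\rho\perp c\tau.
\]
It lies in $I^3(L)$, because $\beta\perp\tau$ has dimension $6$ and determinant $-1$ and so lies in $I^2(L)$. It is not hyperbolic, because $\rho$ is anisotropic and $\dim\rho>\dim\tau$.

Over $E=L(\tau)$, comparing determinants gives $\tau_E\simeq\mathbb H\perp b\beta$ for some $b\in E^\times$. Hence $\rho_E\simeq\mathbb H\perp(\langle1,c,b\rangle\otimes\beta)$, and the second summand must be isotropic. This summand is a subform of the Pfister form $\langle1,c\rangle\otimes\langle1,b\rangle\otimes\beta$, which is Witt equivalent to $\omega_E$. So $\omega_E$ is hyperbolic by (\ref{pfister}).

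Write $\tau \simeq \langle e_1,e_2,e_3,e_4\rangle$ and let $\sigma=\langle1,e_1e_2\rangle\otimes\langle1,e_1e_3\rangle$. Since $\sigma$ contains $e_1\langle e_1,e_2,e_3\rangle$, the form $\tau$ is isotropic over any field over which $\sigma$ is hyperbolic. By (\ref{pfister}) and (\ref{generic}), it follows that $\sigma\notin I^3(L)$ and that $\omega$ is hyperbolic over $L(\sigma)$. Thus $\omega_{an}\simeq\sigma\otimes\gamma$ with $1\leq\dim\gamma\leq3$, by (\ref{subform}). If $\dim\gamma$ were odd, we would have $\sigma\equiv\omega\equiv0$ modulo $I^3(L)$. Hence $\dim\omega_{an}=8$.

The $12$-dimensional form $\omega_{an}\perp-c\tau$ is Witt equivalent to $\rho$, so it is isotropic. Therefore $\omega_{an}$ and $c\tau$ represent a common element of $L^\times$. As $\omega_{an}$ is hyperbolic over $E = L(c\tau)$, (\ref{subform}) gives $\omega_{an}\simeq c\tau\perp\eta$ with $\dim\eta=4$. The anisotropic $8$-dimensional form $\rho$ is then Witt equivalent to $\eta$, which is impossible.
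\end{proof}

\section{The main construction}
\label{construction section}
The tower below is a variant of \cite[Construction~3.1]{cassady}, which goes back to \cite{hoff94} and \cite{merkurjev}. We allow several forms, and we adjoin one function field at a time so that every stage is finitely generated.

\begin{const}
\label{tower}
Let $\Sigma$ be a finite non-empty set of forms of dimension $\geq2$ over a finitely generated field $k$. With indeterminates $X_0, X_1, \ldots$, put
\[
E_0=k,\qquad E_{i+1}=E_i(X_i)(\rho_i),\qquad k_\Sigma=\bigcup_{i\geq0}E_i,
\]
where $\rho_i=\psi_i\perp\langle-a_i\rangle$ and the pairs $(\psi_i,a_i)\in\Sigma\times E_i^\times$ are chosen so that every element of $\Sigma\times k_\Sigma^\times$ occurs.
\end{const}

Such a choice is possible because each $E_j$ is countable. Once $E_j$ is built, list $\Sigma\times E_j^\times$, with repetitions allowed, using the indices $i$ for which $i+1$ is an odd multiple of $2^j$. All of these indices satisfy $i \geq j$.

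By construction, every form in $\Sigma$ is universal over $k_\Sigma$, and $k_\Sigma$ has infinite transcendence degree over $k$. By (\ref{generic}), $k$ is algebraically closed in $k_\Sigma$. In particular, \textit{anisotropic binary forms over $k$ stay anisotropic over $k_\Sigma$}.

\begin{lemma}
\label{embedding}
Let $k$ and $\Sigma$ be as above, and let $\Omega/k$ be an extension of infinite transcendence degree over which every form in $\Sigma$ is universal. Then $k_\Sigma$ embeds in $\Omega$ over $k$.
\end{lemma}
\begin{proof}
Suppose that $E_i$ has been embedded in $\Omega$ over $k$. Then $\rho_i$ is isotropic over $\Omega$, hence over a finitely generated field $K$ with $E_i\subseteq K\subseteq\Omega$. By (\ref{generic}), $K(X_i)(\rho_i)$ is a rational function field over $K$ in finitely many variables, so it embeds in $\Omega$ over $K$. It contains $E_{i+1}$, and thus the embedding of $E_i$ extends to $E_{i+1}$.
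\end{proof}

The next argument is that of \cite[Proposition~3.2]{cassady}, with Proposition \ref{small forms} replacing the appeal to \cite{km}.

\begin{prop}
\label{m of tower}
Let $F=k_{\{\psi\}}$ be given by Construction \ref{tower}. If $\psi_F$ is anisotropic, then $m(F)=\dim\psi$.
\end{prop}
\begin{proof}
Let $n=\dim\psi$. Since $\psi_F$ is anisotropic and universal, $m(F)\leq n$.

Over $E_{i+1}$ the form $\rho_i$ is isotropic and has the anisotropic subform $\psi$ of codimension $1$, so its Witt index is $1$. By Proposition \ref{small forms} and (\ref{odd}), no anisotropic form of dimension $\leq n$ becomes isotropic at any step of the chain
\[
E_0\subset E_0(X_0)\subset E_1\subset E_1(X_1)\subset\cdots.
\]
Now let $q$ be an anisotropic form over $F$ with $\dim q<n$, and choose $i$ such that $q$ is defined over $E_i$. The form $q\perp\langle-X_i\rangle$ has dimension $\leq n$ and is anisotropic over $E_i(X_i)$ by (\ref{laurent}). It is therefore anisotropic over $F$, and $q$ is not universal.
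\end{proof}

\section{Proof of the main theorem}
\label{proof section}
Fix a prime field $k_0$ of characteristic $\neq 2$. Let $\mathcal U$ be the set of integers $n\geq2$ for which some field of infinite transcendence degree over $k_0$ carries an anisotropic universal form of dimension $n$.

To pass from $n$ to $n+2$ we first arrange for a binary anisotropic universal form to exist alongside the given one, an idea suggested by Kula's realization of products of quadratic form schemes \cite{kula}. We then use the known behavior of universal forms over Laurent series fields (see \cite[Section~2]{semiglobal} and \cite[Lemma~2.1]{gvg}).

\begin{prop}
\label{plus two}
If $n\in\mathcal U$, then $n+2\in\mathcal U$.
\end{prop}
\begin{proof}
Let $\psi$ be an anisotropic universal form of dimension $n$ over a field $\Omega$ of infinite transcendence degree over $k_0$. Choose a finitely generated subfield $k'$ over which $\psi$ is defined and an element $y\in\Omega$ transcendental over $k'$. Put $k=k'(y^2)$ and $\beta=\langle1,-y^2\rangle$. Then $\beta$ is anisotropic over $k$, while over $\Omega$ it is isotropic and hence universal.

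Both $\psi$ and $\beta$ are universal over $F=k_{\{\psi,\beta\}}$. The binary form $\beta$ stays anisotropic over $F$. So does $\psi$, because $F$ embeds in $\Omega$ over $k$ by Lemma \ref{embedding}. By (\ref{laurent}), the form $\psi\perp t\beta$ over $F((t))$ is anisotropic. It represents $a$ and $at$ for all $a\in F^\times$, so it is also universal.
\end{proof}

For dimension $7$ we use the same kind of form as \cite[Example~5.1]{cassady}, namely an Albert form with one entry added.

\begin{prop}
\label{two and seven}
The integers $2$ and $7$ belong to $\mathcal U$.
\end{prop}
\begin{proof}
The binary form $\beta=\langle1,-t\rangle$ is anisotropic over $k=k_0(t)$. It is therefore anisotropic and universal over $k_{\{\beta\}}$, and $2\in\mathcal U$.

Now let $k=k_0(t_1,\ldots,t_5)$ and
\[
\varphi=\langle t_1,\ldots,t_5,-t_1t_2t_3t_4t_5\rangle,\qquad \psi=\varphi\perp\langle1\rangle.
\]
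Up to sign, the entries of $\psi$ are distinct square-free monomials, so $\psi$ is anisotropic by repeated use of (\ref{laurent}). Apply Construction \ref{tower} with $\Sigma=\{\psi\}$. Suppose that $\psi$ is anisotropic over $E_i$, and hence over $L=E_i(X_i)$. We have $\rho_i=\varphi\perp\langle1,-a_i\rangle$ with $\det\varphi=-1$. If $\rho_i$ is isotropic over $L$, then $\psi$ is anisotropic over $E_{i+1}=L(\rho_i)$ by (\ref{generic}). If $\rho_i$ is anisotropic over $L$, the same conclusion follows from Lemma \ref{eight} and Proposition \ref{small forms}. By induction, $\psi$ is anisotropic over $k_{\{\psi\}}$, where it is also universal. Thus $7\in\mathcal U$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $n=1$, take an algebraic closure of $k_0$. Any other $n\ne3,5$ is even, or is odd and at least $7$, so $n \in \mathcal U$ by Propositions \ref{plus two} and \ref{two and seven}. Let $\psi$ be an anisotropic universal form of dimension $n$ over a field $\Omega$ of infinite transcendence degree over $k_0$, and let $k\subseteq\Omega$ be a finitely generated field over which $\psi$ is defined. By Lemma \ref{embedding}, $F=k_{\{\psi\}}$ embeds in $\Omega$ over $k$, so $\psi_F$ is anisotropic. Proposition \ref{m of tower} gives $m(F)=n$.
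\end{proof}

\begin{remark}
The induction cannot begin at $n=1$. A field over which a $1$-dimensional form is universal is quadratically closed, so it has no anisotropic binary form to serve as $\beta$. This agrees with the absence of the values $3$ and $5$.
\end{remark}

\end{document}
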